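\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\logic}[1]{\textup{\textsf{#1}}}
\newcommand{\LREC}{\logic{LREC}}
\newcommand{\LRECeq}{\ensuremath{\logic{LREC}_{=}}}
\newcommand{\FOC}{\logic{FO+C}}
\newcommand{\DTC}{\logic{DTC}}
\newcommand{\LOGSPACE}{\logic{LOGSPACE}}
\newcommand{\Lg}{\logic{L}}
\newcommand{\gG}{\mathtt{G}}
\newcommand{\gC}{\mathtt{C}}
\newcommand{\gE}{\mathtt{E}}
\newcommand{\Less}{\mathsf{less}}
\newcommand{\Lex}{\mathsf{lex}}
\newcommand{\Lt}{\mathsf{lt}}
\newcommand{\Le}{\mathsf{le}}
\newcommand{\Below}{\mathsf{below}}
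\newcommand{\symd}{\mathbin{\triangle}}
\renewcommand{\phi}{\varphi}

\title[Capturing Logspace on Trees and Interval Graphs]
{A Short Proof that L-Recursion Captures Logarithmic Space
on Trees and Interval Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grohe, Gru{\ss}ien, Hernich and Laubner showed that the logic \LREC\ captures
\LOGSPACE\ on directed trees, and that its extension \LRECeq\ does so on
interval graphs. We give a short proof of both theorems, including definable
canonisation and the bound on data complexity. The proof rests on one threshold
circuit, which orders the subtrees of a labelled tree. An interval graph is
encoded by such a tree, with two numbers at each node, so that adjacency can be
read off from two inequalities. Beyond elementary facts, we use only Immerman's
characterisation of \LOGSPACE\ on ordered structures and Reingold's theorem.
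\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

On structures that come with a linear order, logarithmic space has a simple
logical description: by a theorem of Immerman~\cite{imm87}, it is captured by
deterministic transitive closure logic \DTC. Without the order, difficulties
appear already on trees. Lindell~\cite{lin92} canonises trees in logarithmic
space, yet tree isomorphism cannot be expressed in transitive closure logic,
even with counting~\cite{ei00}.

Grohe, Gru{\ss}ien, Hernich and Laubner~\cite{gghl13} overcame this obstacle by
adding a limited recursion operator to first-order logic with counting. Their
main results are that the resulting logic \LREC\ captures \LOGSPACE\ on directed
trees, and that a variant \LRECeq, which can recurse on quotients, captures
\LOGSPACE\ on interval graphs. Both are obtained by defining a copy of the input
on the number sort. For trees this takes three recursive definitions: one for
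isomorphism, one for an order on subtrees, and one for the copy. For interval
graphs it further takes a definable modular decomposition, the closure of
\LRECeq\ under transductions, and a fourth recursion, which reassembles the
modules according to their symmetries.

We reprove both results in full (Theorems~\ref{thm:trees}
and~\ref{thm:interval}) with a single non-trivial recursion. Three observations
make this possible. First, two threshold gates suffice to compare the $i$th
smallest members of two multisets, without sorting either of them. This gives the
order on subtrees directly, with no prior isomorphism test, and the resource
bound becomes a telescoping product. Second, once the order is available, one
counting formula describes the tree by a table of numbers. Everything after that
is an ordinary logspace computation on an ordered structure. Third, an interval
is determined by its length and its midpoint, and a reflection merely changes
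the sign of the midpoint. Recording midpoints up to sign turns an interval graph
into a labelled tree, with no need to distinguish symmetric from asymmetric
pieces.

Much of the material comes from earlier work. Comparing trees by size first, and
then by counting comparisons between their children, is Lindell's
idea~\cite{lin92}; see also Buss~\cite{bus97}. Our order is a variant of the
refinement used in~\cite{gghl13}. The threshold expression for an order
statistic is folklore. Section~\ref{sec:lrec} condenses arguments and examples
from~\cite{gghl13}, and is included to keep the proof self-contained. For
interval graphs, the closest work is the logspace algorithm of K\"obler,
Kuhnert, Laubner and Verbitsky~\cite{kklv11}. From it we take the tree of overlap
components, a notion going back to Fulkerson and Gross~\cite{fg65}, the use of
undirected reachability to lay out a component, and the grouping of its contents
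into two sides and a middle. The description of maximal cliques by pairs of
vertices is due to Laubner~\cite{lau10}. Canonising an auxiliary tree first and
then rebuilding the graph on the number sort is the strategy of
Gru{\ss}ien~\cite{gru19} for chordal claw-free graphs. What we add is the
comparison circuit, and a form of the overlap tree that is easy to define without
an order and to decode. A different simplification of Lindell's algorithm, by
Arvind, Datta, Faris and Khan~\cite{adfk24}, evaluates arithmetic formulae; it
does not address definability.

Section~\ref{sec:basics} fixes notation, and Section~\ref{sec:lrec} recalls the
two logics and derives the few properties we need. Directed trees are treated in
Section~\ref{sec:trees} and interval graphs in Section~\ref{sec:interval}.

\section{Basic Definitions}
\label{sec:basics}

We write $[m,n]$ for the set of integers from $m$ to $n$, and $[n]$ for $[1,n]$.
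Structures are finite, non-empty and relational. The edges of a \emph{directed
tree} point from parents to children. An \emph{interval graph} is a graph whose
vertices $v$ can be assigned closed real intervals $I_v$ so that distinct
vertices are adjacent exactly if their intervals meet.

In \emph{first-order logic with counting} (\FOC), a structure $A$ with universe
$V(A)$ has a second, ordered sort $N(A)=[0,|V(A)|]$. A tuple of number variables
is read as a number in base $|V(A)|+1$, and the formula
$\#\bar u\,\psi=\bar p$ says that exactly $\bar p$ tuples $\bar u$ satisfy
$\psi$. All integers in our formulae are polynomially bounded in $|V(A)|$. We
represent them by tuples of fixed length, with an extra entry for the sign where
needed. Definability is always meant uniformly: the formulae may have
parameters, but do not depend on $A$.

A logic \emph{captures \LOGSPACE\ on a class $\mathcal K$} if, for every
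isomorphism-invariant property of structures in $\mathcal K$, some sentence
agrees with the property on $\mathcal K$ if and only if some deterministic
logspace machine does. The logic \emph{canonises} a class $\mathcal K$ of
directed or undirected graphs if it has a formula $\gamma(p,q)$, with number
variables $p,q$, that defines on $[|V(G)|]$ the edge relation of an isomorphic
copy of $G$, for every $G\in\mathcal K$.

We use two published results.

\begin{theorem}[Immerman~\cite{imm87}]\label{thm:immerman}
Every logspace-decidable query on ordered structures is definable in \DTC, the
extension of first-order logic by an operator for reachability in definable
graphs on tuples of out-degree at most one.
\end{theorem}

\begin{theorem}[Reingold~\cite{rei08}]\label{thm:reingold}
Reachability in undirected graphs is decidable in deterministic logarithmic
space.
\end{theorem}

\section{The Logics \texorpdfstring{\LREC\ and \LRECeq}{LREC and LREC=}}
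\label{sec:lrec}

The logic \LRECeq\ of~\cite{gghl13} extends \FOC\ by the formulae
\begin{equation}\label{eq:lrec}
  [\mathsf{lrec}_{\bar u,\bar v,\bar p}\ \phi_=,\,\phi_\gE,\,\phi_\gC]
  (\bar w,\bar r),
\end{equation}
where $\bar u,\bar v,\bar w$ are tuples of variables with matching sorts, and
$\bar p,\bar r$ are tuples of number variables. In a structure $A$, the three
subformulae describe a labelled directed graph $\gG$. Its vertices are the
classes of all values of $\bar u$ under the equivalence relation generated by
$\phi_=(\bar u,\bar v)$. There is an edge from one class to another if some
representatives satisfy $\phi_\gE(\bar u,\bar v)$. The label $\gC(a)$ of a class
$a$ is the set of numbers $\bar p$ that satisfy $\phi_\gC(\bar u,\bar p)$ for
some representative. Writing $d(b)$ for the in-degree of $b$, define a set $X$
of pairs of a vertex and a \emph{resource} $\ell\in\mathbb N$ by
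\begin{equation}\label{eq:X}
  (a,\ell)\in X\iff \ell>0\ \text{ and }\
  \Bigl|\Bigl\{b \Bigm| a\to b,\
  \Bigl(b,\Bigl\lfloor\frac{\ell-1}{d(b)}\Bigr\rfloor\Bigr)\in X\Bigr\}\Bigr|
  \in\gC(a).
\end{equation}
Formula~\eqref{eq:lrec} holds if the class of $\bar w$, with resource $\bar r$,
is in $X$. In \LREC\ the formula $\phi_=$ is absent, so the vertices are the
tuples themselves. From now on, \Lg\ stands for either logic.

\begin{theorem}\label{thm:upper}
Every fixed \Lg-formula can be evaluated in logarithmic space.
\end{theorem}

\begin{proof}
We use induction on the formula; only~\eqref{eq:lrec} needs an argument. By
induction and Theorem~\ref{thm:reingold}, the labelled graph $\gG$ is logspace
computable. We have to decide whether $(a_0,\ell_0)\in X$, where $\ell_0>0$ is
polynomially bounded.

For a walk $a_0,\dots,a_m$ in $\gG$, put
$\ell_i=\lfloor(\ell_{i-1}-1)/d(a_i)\rfloor$. Call the walk \emph{live} if all
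$\ell_i$ are positive; then $m<\ell_0$ and $d(a_1)\cdots d(a_m)\le\ell_0$. Let
$e_i\in[0,d(a_i)-1]$ be the position of $a_{i-1}$ among the in-neighbours of
$a_i$, and put $z_0=0$ and $z_i=z_{i-1}d(a_i)+e_i$. Then $z_m<\ell_0$, and
division with remainder recovers $(a_{i-1},z_{i-1})$ from $(a_i,z_i)$. So a live
walk has the short name $(a_m,m,z_m)$, from which each $a_i$ and $\ell_i$ can be
recomputed. Hence the tree of live walks, ordered by extension, is logspace
computable. Call a walk \emph{true} if its number of true children lies in the
label of its last vertex. By~\eqref{eq:X}, the root is true exactly if
$(a_0,\ell_0)\in X$.

Evaluate this tree depth first, visiting children in order of decreasing subtree
size. When we enter the $j$th child of a node, the number $c$ of true children
seen so far is less than $j$. We save $c$ by replacing a stack number $z$,
initially $0$, by $zj+c$. On return we recompute $j$ and divide. The $j$th child
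carries at most a $1/j$ fraction of its parent's subtree. So the product of the
numbers $j$ along any path, and with it $z$, is at most the size of the tree.
\end{proof}

An \emph{\Lg-definable set} is a definable set of tuples modulo a definable
equivalence relation. For $\Lg=\LREC$ we require this relation to be equality.
Relations on such sets are defined, and their elements quantified, through
representatives. Products and disjoint unions of definable sets are again
definable, the latter by tagging and padding the tuples.

\begin{lemma}\label{lem:tools}\leavevmode
\begin{enumerate}
\item If a logspace algorithm is applied to \Lg-definable relations on numbers,
  then its output, viewed as a relation on numbers, is \Lg-definable. In
  particular, arithmetic is \Lg-definable.
\item The cardinality of an \Lg-definable set is \Lg-definable.
\item Reachability in an \LRECeq-definable undirected graph on tuples is
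  \LRECeq-definable.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply Theorem~\ref{thm:immerman} to the ordered structure on $N(A)$ formed by
the given relations. It remains to express reachability from a vertex $a$ in a
graph of out-degree at most one. Reverse the edges, so that each step
of~\eqref{eq:X} lowers the resource by exactly one. Label $a$ with all numbers,
and the other vertices with all positive numbers. Then $(b,\ell)\in X$ exactly if
the original graph has a path from $a$ to $b$ with fewer than $\ell$ edges.

(2) Let $n_k$ be the number of tuples whose class has $k$ elements. The number of
classes is the number of pairs $(j,k)$ of positive integers with $jk\le n_k$.

(3) Let $\phi_=$ be the edge relation, let $\phi_\gE$ be false, and let
$\phi_\gC$ hold just for the target tuple. Then $(a,1)\in X$ exactly if $a$ is
the class of the target.
\end{proof}

By Lemma~\ref{lem:tools}(1), any logspace test can be run on a definable copy of
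the input on the number sort. Together with Theorem~\ref{thm:upper} this gives:

\begin{corollary}\label{cor:capture}
If \Lg\ canonises a class, then \Lg\ captures \LOGSPACE\ on that class.
\end{corollary}

The next lemma lets us forget about resources. A \emph{circuit} is a directed
acyclic graph whose vertices $g$, the \emph{gates}, carry sets $\gC(g)$ of
numbers. The \emph{inputs} of $g$ are its out-neighbours, and $g$ is \emph{true}
if its number of true inputs is in $\gC(g)$. The \emph{cost} of a path
$g_0,\dots,g_m$ is the product $d(g_1)\cdots d(g_m)$ of in-degrees.

\begin{lemma}\label{lem:circuit}
If a circuit is \Lg-definable and the cost of its paths is polynomially bounded,
then its set of true gates is \Lg-definable.
\end{lemma}

\begin{proof}
Take the circuit as $\gG$, leaving isolated all tuples that represent no gate.
Let $h(g)$ and $c(g)$ be the greatest length and the greatest cost of a path
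starting at $g$. If $\ell\ge(h(g)+1)\,c(g)$ and $g'$ is an input of $g$, then
\[
  \ell-1\ \ge\ h(g)\,c(g)\ \ge\ (h(g')+1)\,c(g')\,d(g').
\]
So, by induction on $h(g)$, for all $\ell\ge(h(g)+1)\,c(g)$ we have
$(g,\ell)\in X$ exactly if $g$ is true. The largest value of a sufficiently long
tuple $\bar r$ is such an $\ell$.
\end{proof}

\section{Capturing Logspace on Directed Trees}
\label{sec:trees}

With interval graphs in mind, we consider any \Lg-definable directed tree $T$
with an \Lg-definable number $\lambda(v)$ as the label of each node $v$. Let
$T_v$ be the labelled subtree rooted at $v$. The number of its nodes is the
\emph{size} $|v|$ of $v$.

Sizes are definable. Indeed, given a node $z$, regard $T$ as a circuit in which
$z$ is always true and every other node is a disjunction. All paths have cost
$1$, and the true gates are $z$ and its ancestors. Now apply
Lemmas~\ref{lem:circuit} and~\ref{lem:tools}(2).

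\subsection{Defining an Order on Subtrees}

If the children of $v$ have sizes $s_1\le\dots\le s_k$, the \emph{profile} of $v$
is
\[
  \pi(v)=(|v|,\lambda(v),s_1,\dots,s_k).
\]
Here $s_i$ is the least $s$ such that at least $i$ children have size at most
$s$. So profiles, and their lexicographic order, are definable.

We define a total preorder $\preceq$ on the nodes by induction on size. Let
$v_1\preceq\dots\preceq v_k$ denote the children of $v$ in sorted order, and
likewise for $w$. Then $v\prec w$ if
\begin{itemize}
\item $\pi(v)<\pi(w)$, or
\item $\pi(v)=\pi(w)$ and $(v_1,\dots,v_k)$ precedes $(w_1,\dots,w_k)$ in the
  lexicographic order induced by $\preceq$.
\end{itemize}
By induction, $v$ and $w$ are tied in $\preceq$ exactly if $T_v\cong T_w$. Since
size is compared first, $|v_i|=s_i$.

\begin{lemma}\label{lem:order}
The relation $\prec$ is \Lg-definable.
\end{lemma}

\begin{proof}
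We build a circuit with a gate $\Less(v,w)$ for each pair of nodes, which is to
be true exactly if $v\prec w$. If $\pi(v)\ne\pi(w)$, or if $v$ is a leaf, the
profiles decide the matter, and the gate is a constant without inputs.

Otherwise, $v$ and $w$ have the same child sizes $s_1,\dots,s_k$, with $k\ge1$.
For $i\in[k]$, let $Y_i(v)$ and $Y_i(w)$ be their sets of children of size
$s_i$. These sets have the same cardinality $m_i$. With
$j_i=i-|\{h\mid s_h<s_i\}|$, the nodes $v_i$ and $w_i$ are their $j_i$th smallest
members. Consequently,
\begin{align}
  x\prec w_i &\iff \text{at least $m_i-j_i+1$ nodes $y\in Y_i(w)$ satisfy
  $x\prec y$},\label{eq:below}\\
  v_i\prec w_i &\iff \text{at least $j_i$ nodes $x\in Y_i(v)$ satisfy
  $x\prec w_i$}.\label{eq:lt}
\end{align}
For each such pair $(v,w)$ we use the following gates. The last column gives the
number of true inputs that makes the gate true.
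\begin{center}\small
\begin{tabular}{llll}
\toprule
gate & meaning & inputs & number\\
\midrule
$\Less(v,w)$ & $v\prec w$ & $\Lex(v,w,1)$ & $1$\\
$\Lex(v,w,i)$, $i<k$ & $(v_i,\dots,v_k)\prec(w_i,\dots,w_k)$
  & $\Lt(v,w,i)$, $\Le(v,w,i)$, & $\ge2$\\
  & & $\Lex(v,w,i+1)$ & \\
$\Lex(v,w,k)$ & $v_k\prec w_k$ & $\Lt(v,w,k)$ & $1$\\
$\Le(v,w,i)$, $i<k$ & $v_i\preceq w_i$ & $\Lt(w,v,i)$ & $0$\\
$\Lt(v,w,i)$ & $v_i\prec w_i$ & $\Below(v,w,i,x)$, $x\in Y_i(v)$ & $\ge j_i$\\
$\Below(v,w,i,x)$, $x\in Y_i(v)$ & $x\prec w_i$ & $\Less(x,y)$, $y\in Y_i(w)$
  & $>m_i-j_i$\\
\bottomrule
\end{tabular}
\end{center}
The circuit is definable, because its gates and wires refer only to profiles and
indices, never to the nodes $v_i,w_i$ themselves. It is acyclic, because sizes
drop from one $\Less$-gate to the next, and indices grow along $\Lex$-gates.

By induction, every gate has the stated meaning. For the last two rows this
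is~\eqref{eq:lt} and~\eqref{eq:below}. In the second row, two, one or none of
$\Lt(v,w,i)$ and $\Le(v,w,i)$ are true according as $v_i$ is smaller than, tied
with or larger than $w_i$. So the third input matters exactly in case of a tie.
The remaining rows are immediate.

It remains to bound the cost. Consider a path from $\Less(v,w)$ to the next
$\Less$-gate on it, say $\Less(x,y)$. It passes through one $\Lt$-gate, with
index $i$ say, and $|x|=s_i$. Put $\rho=|v|/|x|$. At most two gates after the
first can have in-degree above $1$:
\begin{itemize}
\item The $\Lt$-gate has in-degree $1$ if $i=k$, and $2$ if $i<k$. In the latter
  case $2s_i\le s_i+s_{i+1}<|v|$. Either way, the in-degree is at most $\rho$.
\item The in-neighbours of $\Less(x,y)$ are the gates $\Below(v',w',h,x)$ where
  $v',w'$ are the parents of $x,y$ and $s_h=s_i$. There are $m_i\le\rho$ of
  them.
\end{itemize}
So this path costs at most $(|v|/|x|)^2$. These bounds telescope, and any path
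between $\Less$-gates costs at most $|V(T)|^2$. Every path can be extended to
one between $\Less$-gates, so Lemma~\ref{lem:circuit} applies.
\end{proof}

\subsection{Canonising Directed Trees}

\begin{lemma}\label{lem:copy}
For every \Lg-definable labelled directed tree $T$, an isomorphic copy with node
set $[|V(T)|]$ is \Lg-definable.
\end{lemma}

\begin{proof}
Let the \emph{rank} of a node $v$ be $|\{w\mid w\prec v\}|$. Two nodes have the
same rank exactly if their subtrees are isomorphic, and the root has the largest
rank. By Lemmas~\ref{lem:order} and~\ref{lem:tools}(2), we can define a table of
numbers that lists, for all ranks $r$ and $r'$, the size and the label of a node
of rank $r$ and its number of children of rank $r'$.

Number the nodes in preorder, visiting children by non-decreasing rank. The
resulting copy can be computed from the table in logarithmic space. To find the
parent and the label of node number $p$, start at the root. While the current
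node is not $p$, add up the sizes of its children in order until the child whose
subtree contains $p$ is found, and move there. Only the number and rank of the
current node, the number of its parent and a few counters are stored. Now apply
Lemma~\ref{lem:tools}(1).
\end{proof}

Taking for $T$ the input itself, with all labels $0$, and using
Corollary~\ref{cor:capture}, we obtain the first main result.

\begin{theorem}\label{thm:trees}
\LREC\ canonises the class of directed trees and captures \LOGSPACE\ on it.
\end{theorem}

\section{Capturing Logspace on Interval Graphs}
\label{sec:interval}

Let $G=(V,E)$ be an interval graph. We define a labelled tree from which a copy
of $G$ can be computed in logarithmic space. In this section, ``definable''
means \LRECeq-definable in $G$.

\subsection{From Vertices to Intervals}

Let $N[v]$ consist of $v$ and its neighbours. We use the first-order definable
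sets
\[
  P=\{(a,b)\in V^2\mid b\in N[a],\ N[a]\cap N[b]\text{ is a clique}\},\qquad
  B_v=\{(a,b)\in P\mid v\in N[a]\cap N[b]\}.
\]

\begin{lemma}\label{lem:points}
For all $u,v\in V$ we have $B_u\cap B_v\ne\emptyset$ if and only if $u\in N[v]$.
Moreover, $P$ has a linear order in which every $B_v$ is an interval.
\end{lemma}

\begin{proof}
Fix intervals $I_v$ representing $G$, and recall that pairwise intersecting
intervals have a common point. For $x=(a,b)\in P$, let $t_x$ be a common point of
the intervals of the clique $N[a]\cap N[b]$. This clique contains $a$ and $b$, so
it contains every $v$ with $t_x\in I_v$. Thus $x\in B_v$ exactly if
$t_x\in I_v$. Sorting $P$ by $t_x$ gives the required order, and
$B_u\cap B_v\ne\emptyset$ implies $u\in N[v]$.

Conversely, let $u\in N[v]$, and let $M$ be a maximal clique containing $u$ and
$v$. Choose $a\in M$ with the largest left endpoint and $b\in M$ with the
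smallest right endpoint, so that $I_a\cap I_b=\bigcap_{w\in M}I_w$. An interval
that meets $I_a$ and $I_b$ meets their intersection. By maximality of $M$, it
follows that $N[a]\cap N[b]=M$. Hence $(a,b)\in B_u\cap B_v$.
\end{proof}

We fix such an order and use it to identify $P$ with $[|P|]$. The order serves
only in the analysis; our formulae have no access to it.

\subsection{The Forest of Overlap Components}

Vertices $u,v$ \emph{overlap} if $B_u$ and $B_v$ meet and neither contains the
other. They are \emph{twins} if $B_u=B_v$. The \emph{components} are the classes
of the equivalence relation on $V$ generated by these two relations. They are
definable by Lemma~\ref{lem:tools}(3). For a component $C$, the set
$U_C=\bigcup_{v\in C}B_v$ is an interval. We write $D<C$ if $D\ne C$ and
$U_D\subseteq B_v$ for some $v\in C$.

\begin{lemma}\label{lem:forest}
Let $C$ and $D$ be distinct components.
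\begin{enumerate}
\item If $u\in C$ and $w\in D$ are adjacent, then $D<C$ or $C<D$.
\item The relation $<$ is a strict partial order, and the components above any
  given component form a chain.
\item If $D<C$ and $u\in C$, then $B_u$ contains $U_D$ or is disjoint from it.
\end{enumerate}
\end{lemma}

\begin{proof}
For vertices in different components, the two sets are disjoint or nested. We
first show that
\begin{equation}\label{eq:spread}
  \text{if $u\in C$, $w\in D$ and $B_w\subseteq B_u$, then $U_D\subseteq B_u$.}
\end{equation}
Let $w'$ overlap $w$. Then $B_{w'}$ meets $B_u$. It cannot contain $B_u$, since it
does not contain $B_w$. So $B_{w'}\subseteq B_u$. The same holds trivially for a
twin $w'$, so the inclusion spreads through $D$. This
proves~\eqref{eq:spread}, and (1) follows.

If $D<C<D$, then $U_D\subseteq B_u\subseteq U_C\subseteq B_w\subseteq U_D$ for
some $u\in C$ and $w\in D$, which would be twins. So $<$ is asymmetric. It is
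transitive because $D<C$ implies $U_D\subseteq U_C$. Two distinct components
above $D$ have vertices whose sets contain $U_D$, so they are comparable by~(1).
This proves~(2).

For (3), suppose that $B_u$ meets $B_w$, where $w\in D$. By~\eqref{eq:spread},
$B_u\subseteq B_w$ would give $C<D$. Hence $B_w\subseteq B_u$, and
\eqref{eq:spread} applies.
\end{proof}

So the components form a forest, with the maximal ones as roots. The
\emph{items} of a component $C$ are its vertices and its children in this forest.
Each item $e$ receives a non-empty definable interval $K_e\subseteq U_C$: for a
vertex $v$ and a child $D$, let
\[
  K_v=B_v,\qquad K_D=\bigcap\{B_v\mid v\in C,\ U_D\subseteq B_v\}.
\]

\begin{lemma}\label{lem:adjacent}
Let $u\in C$ and $w\in D$ be distinct vertices.
\begin{enumerate}
\item If $C=D$, they are adjacent exactly if $K_u\cap K_w\ne\emptyset$.
\item If $D\le D'$ for a child $D'$ of $C$, they are adjacent exactly if
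  $K_{D'}\subseteq K_u$.
\item If $C$ and $D$ are incomparable, they are not adjacent.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (3) restate Lemmas~\ref{lem:points} and~\ref{lem:forest}(1). In (2)
we have $B_w\subseteq U_{D'}$. By Lemma~\ref{lem:forest}(3), $B_u$ meets $B_w$
exactly if $U_{D'}\subseteq B_u$. By the definition of $K_{D'}$, this is
equivalent to $K_{D'}\subseteq B_u$.
\end{proof}

\subsection{Coordinates up to Reflection}

For an interval $K$, let $\mu(K)=\min K+\max K$ be its doubled midpoint, and
abbreviate $\mu(B_v)$ to $\mu_v$. The \emph{offset} of an item $e$ of $C$ is
\[
  \delta(e)=\mu(K_e)-\mu(U_C).
\]
Group the items of $C$ according to whether their offset is negative, zero or
positive. We call the non-empty groups the \emph{sides} of $C$. The sides carry
no names, so reflecting $U_C$ changes neither them nor the numbers $|\delta(e)|$.

\begin{lemma}\label{lem:offset}
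The numbers $|\delta(e)|$ and the partition of the items into sides are
definable.
\end{lemma}

\begin{proof}
If no two vertices of $C$ overlap, they are all twins, and all offsets in $C$ are
$0$. Otherwise, as twins overlap the same vertices, the overlap relation by
itself connects $C$.

A \emph{frame} is an ordered pair $(u,v)$ of overlapping vertices of $C$. Let
$\sigma(u,v)\in\{1,-1\}$ be the sign of $\mu_v-\mu_u$. The set $B_u\cap B_v$ is a
non-empty proper segment of $B_v$, initial if $\sigma(u,v)=1$ and final
otherwise. Hence, for frames $(u,v)$ and $(w,v)$,
\begin{gather}
  \mu_v-\mu_u=\sigma(u,v)\,|B_u\symd B_v|,\label{eq:step}\\
  \sigma(u,v)=\sigma(w,v)\iff
  \text{one of $B_u\cap B_v$ and $B_w\cap B_v$ contains the other.}
  \label{eq:turn}
\end{gather}
Consider the triples $(u,v,t)$, where $(u,v)$ is a frame and $t$ is an integer
with $|t|\le2|P|$. We say that such a triple \emph{denotes} the integer
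$\mu_v+\sigma(u,v)\,t$. Form an undirected graph on these triples by joining
$(u,v,t)$ to
\begin{itemize}
\item $(v,u,-t-|B_u\symd B_v|)$, if this is in range, and
\item $(w,v,\,\sigma(u,v)\sigma(w,v)\,t)$, for every frame $(w,v)$.
\end{itemize}
This graph is definable by~\eqref{eq:turn}. Adjacent triples denote the same
integer, by~\eqref{eq:step}.

Conversely, suppose that $(u,v,t)$ denotes $\mu_z$, where $z\in C$. Following a
path of overlaps from $v$ to $z$, the two kinds of edges take us to a triple
$(z',z,t')$. All triples on the way denote $\mu_z$, so we stay in range, and
$t'=0$. Thus $\sigma(u,v)(\mu_z-\mu_v)$ is the unique $t$ for which $(u,v,t)$ is
connected to a triple of the form $(z',z,0)$. By Lemma~\ref{lem:tools}(3), this
number is definable from $u$, $v$ and $z$.

Now take a frame $(u,v)$ as a parameter, put $\sigma=\sigma(u,v)$, and let
$f(p)=\sigma\cdot(2p-\mu_v)$. The extreme values of $f$ on $B_z$ are the
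definable numbers $\sigma\cdot(\mu_z-\mu_v)\pm(|B_z|-1)$. Since $U_C$ is a union
and each $K_e$ an intersection of sets $B_z$, taking minima and maxima yields the
extreme values of $f$ on these intervals too. On any interval $K$, the two
extreme values have mean $\sigma\cdot(\mu(K)-\mu_v)$. Subtracting, we can define
$\sigma\cdot\delta(e)$ for all items $e$ of $C$. This determines the numbers
$|\delta(e)|$ and the sides. Neither depends on the frame, which we may therefore
quantify existentially.
\end{proof}

\subsection{Canonisation}

Let $T_G$ be the following directed tree. The children of its root are the
maximal components. The children of a component are its sides, and the children
of a side are the items in it. Thus the leaves are exactly the vertices of $G$.
An item $e$ is labelled with the pair $(|K_e|,|\delta(e)|)$, and all other nodes
with $(0,0)$; we code a pair $(a,b)$ as the number $(a+b)^2+a$. By
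Lemmas~\ref{lem:offset} and~\ref{lem:tools}, the labelled tree $T_G$ is
definable.

\begin{example}
For the path $a,b,c,d$, the set $P$ has eight elements, and we may take
$B_a=[1,3]$, $B_b=[1,5]$, $B_c=[4,8]$ and $B_d=[6,8]$. The component $\{b,c\}$
has the children $\{a\}$ and $\{d\}$, with $K_{\{a\}}=B_b$ and $K_{\{d\}}=B_c$.
All four of its items are labelled $(5,3)$. Its sides $\{b,\{a\}\}$ and
$\{c,\{d\}\}$ record which end vertex is attached to which inner vertex.
\end{example}

\begin{theorem}\label{thm:interval}
\LRECeq\ canonises the class of interval graphs and captures \LOGSPACE\ on it.
\end{theorem}

\begin{proof}
Let $e,e'$ be items of the same component, and let
$\Delta=|\mu(K_e)-\mu(K_{e'})|$. Then
\[
  \Delta=
  \begin{cases}
    \bigl|\,|\delta(e)|-|\delta(e')|\,\bigr| &
      \text{if $e$ and $e'$ are siblings in $T_G$,}\\
    |\delta(e)|+|\delta(e')| & \text{otherwise.}
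  \end{cases}
\]
Comparing endpoints shows that
\[
  K_e\cap K_{e'}\ne\emptyset\iff\Delta\le|K_e|+|K_{e'}|-2,
  \qquad
  K_{e'}\subseteq K_e\iff\Delta\le|K_e|-|K_{e'}|.
\]
The component of a leaf is its grandparent in $T_G$, and $<$ is the descendant
relation between components. So Lemma~\ref{lem:adjacent} decides whether two
leaves are adjacent in $G$ from the shape and the labels of $T_G$ alone, and it
does so in logarithmic space.

By Lemma~\ref{lem:copy}, a copy of $T_G$ on numbers is definable. Renumber its
leaves $1,\dots,|V|$ in increasing order and apply the adjacency test to each
pair. This logspace computation outputs a graph on $[|V|]$ isomorphic to $G$,
which is definable by Lemma~\ref{lem:tools}(1). Corollary~\ref{cor:capture}
completes the proof.
\end{proof}

\section{Conclusion}

Both capturing theorems reduce to the circuit of Lemma~\ref{lem:order}, whose
paths have at most quadratic cost. For interval graphs, the only further
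ingredients are counting and undirected reachability. The same argument shows
that \LRECeq\ captures \LOGSPACE\ on any class of graphs on which it defines a
labelled tree from which a copy of the graph can be computed in logarithmic
space. It would be interesting to know whether such trees can be defined for
planar graphs or for graphs of bounded tree width, the two cases proposed
in~\cite{gghl13}.

\end{document}
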